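\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\theoremstyle{remark}\newtheorem{example}{Example}

\begin{document}

\title{Smoother splines approximate better per degree of freedom:\\ sharp constants for arbitrary smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sharp constant in the $L^2$ error estimate for the approximation of $H^r$ functions by splines of degree $p$ and smoothness $k$ on uniform grids, for all $p$, $k$ and $1\le r\le p+1$. We prove that, per degree of freedom, this constant decreases strictly with every additional order of smoothness. There is exactly one exception: $C^{p-2}$ and $C^{p-1}$ splines have the same constant when $r\le p$. This settles, for worst-case errors under grid refinement, the question of whether smoothness improves approximation. We treat univariate spaces first, and then transfer the results to Ritz projections and to tensor-product spaces.
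\end{abstract}

\section{Introduction}
In isogeometric analysis the smoothness of a spline space can be chosen independently of its degree. On a fixed grid, more smoothness means a smaller space, so a fair comparison must be made at equal dimension. Computations have long indicated that the smoother space then wins \cite{Hughes,Evans}, even when the function to be approximated has low regularity. All these spaces converge at the same rate, and an explanation must therefore come from the constants in the error estimates.

Estimates that are explicit in the degree and the smoothness were obtained in \cite{Beirao} for low smoothness and in \cite{Takacs,Floater,SMS19} for maximal smoothness. Bressan and Sande \cite{Bressan} compared $C^{p-1}$ splines with $C^0$ and discontinuous splines, and proved that the former are better in most cases. Sande, Manni and Speleers \cite{SMS20} gave explicit estimates for every smoothness. They found numerically that their bounds, taken per degree of freedom, decrease as the smoothness increases, and they pointed out that this does not prove the same for the true errors.

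The closest result is that of Yang and Zhang \cite{Yang}. They proved that maximally smooth splines on uniform grids asymptotically attain the Kolmogorov width. They also proved that splines of lower smoothness do not, apart from the case $k=p-2$, $r\le p$, where their computations indicate optimality. For intermediate smoothness their upper and lower bounds do not match, and these bounds do not order two spaces of non-maximal smoothness. For double knots, exact constants in the periodic $L^1$ setting are due to Babenko and Parfinovich \cite{Babenko}.

In this paper we identify the exact constants and order all of them. The main idea is to join two consecutive knot multiplicities by a continuous family of eigenvalue problems, along which the first eigenvalue is monotone. A second argument, based on the zeros of orthogonal polynomials, shows that these eigenvalue problems do describe the worst case. We use three classical devices: duality between splines and functions with multiple zeros (see \cite{Korneichuk}, and \cite{Yang} for the present setting), Hadamard's variation of eigenvalues, and Markov's method of differentiating zeros with respect to a parameter \cite[Section~6.12]{Szego}.

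\subsection{Preliminary notation}
Let $-1\le k\le p-1$ and $1\le r\le p+1$. We write $\calS^k_{p,N}$ for the space of $C^k$ splines of degree $p$ on the partition of $[0,1]$ into $N$ intervals of length $h=1/N$, where $k=-1$ means that no continuity is imposed. Its dimension is
\[
D=N(p-k)+k+1 .
\]
The symbol $\|\cdot\|$ denotes the $L^2$-norm on the interval under consideration, and $S^k_p$ is the $L^2$-projector onto $\calS^k_{p,N}$. We let $E_N(p,k,r)$ be the smallest constant such that
\[
\|u-S_p^ku\|\le E_N(p,k,r)\,\|\partial^ru\|,\qquad u\in H^r(0,1).
\]
Throughout the paper we abbreviate
\[
n:=p+1,\qquad \nu:=n-r,\qquad m:=p-k,\qquad s:=k+1=n-m ,
\]
so that $m$ is the multiplicity of the knots. Congruences are taken modulo $2$.

\subsection{Main results: univariate case}
In \eqref{eq:gamma} we define a constant $\gamma_{p,k,r}$ through the first eigenvalue of an ordinary differential equation with constant coefficients. We prove that, for all $N$ and all $u\in H^r(0,1)$,
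\begin{equation}\label{eq:intro1}
\|u-S^k_pu\|\le\gamma_{p,k,r}\left(\frac{h}{\pi(p-k)}\right)^r\|\partial^ru\|,
\end{equation}
and that the constant is sharp:
\begin{equation}\label{eq:intro2}
\lim_{N\to\infty}(\pi D)^rE_N(p,k,r)=\gamma_{p,k,r};
\end{equation}
see Theorem~\ref{thm:sharp}. The Kolmogorov $D$-width of this class is asymptotic to $(\pi D)^{-r}$; see \cite{Pinkus}. Hence $\gamma_{p,k,r}$ is the factor by which the spline space falls short of the best possible space of the same dimension.

Our central result, Theorem~\ref{thm:monotone}, is that for all $p\ge1$ and all $1\le r\le p+1$,
\begin{equation}\label{eq:intro3}
\gamma_{p,-1,r}>\gamma_{p,0,r}>\cdots>\gamma_{p,p-2,r}\ \ge\ \gamma_{p,p-1,r}=1,
\end{equation}
where the last inequality is an equality if and only if $r\le p$. Apart from this tie, the smoother of any two spaces of the same degree has the smaller worst-case error on fine grids, even when it is given a fixed fraction fewer degrees of freedom; see Corollary~\ref{cor:compare}. For periodic splines of even dimension and $r\le p$, no limit is needed in \eqref{eq:intro2}; see Corollary~\ref{cor:periodic}. Ritz projections are covered by Corollary~\ref{cor:Ritz}.

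\subsection{Main results: multivariate case}
The best constant for a tensor-product space equals the univariate one. The ordering \eqref{eq:intro3} therefore holds in every space dimension; see Theorem~\ref{thm:tensor}.

\subsection{Outline of the paper}
Section~\ref{sec:gen} defines the constants, and Section~\ref{sec:mono} proves \eqref{eq:intro3}. Section~\ref{sec:phase} establishes a sharp inequality for quasi-periodic functions with multiple zeros. From it we derive \eqref{eq:intro1} and \eqref{eq:intro2} in Section~\ref{sec:splines}. Tensor-product spaces are treated in Section~\ref{sec:tensor}, and Section~\ref{sec:conclusion} contains concluding remarks.

\section{General framework}\label{sec:gen}
Fix $p$ and $r$. For $1\le m\le n$, let $W^m$ be the space of real functions $w\in H^n(0,m\pi/2)$ such that, for $0\le l<n$,
\[
w^{(l)}(0)=0\quad\text{if } l<m \text{ or } l\not\equiv m,
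\qquad
w^{(l)}(m\pi/2)=0\quad\text{if $l$ is odd}.
\]
We define
\begin{equation}\label{eq:gamma}
\lambda_m:=\min_{0\ne w\in W^m}\frac{\|w^{(n)}\|^2}{\|w^{(\nu)}\|^2},
\qquad
\gamma_{p,k,r}:=\lambda_{p-k}^{-1/2}.
\end{equation}
The minimum exists and is positive by Lemma~\ref{lem:exist} below. Every $w\in W^m$ extends to a function in $H^n_{\rm loc}(\RR)$ through
\begin{equation}\label{eq:extend}
w(m\pi-x)=w(x),\qquad w(x+m\pi)=(-1)^mw(x).
\end{equation}
The extension has zeros of order $m$ on $m\pi\ZZ$, and its frequencies lie in $1+\frac2m\ZZ$.

\begin{lemma}\label{lem:easy}
We have $\lambda_m\le1$ and $\lambda_1=1$. If $r\le p$, then $\lambda_2=1$.
\end{lemma}
\begin{proof}
The function $\sin^m(x/m)$ belongs to $W^m$ and has frequencies in $[-1,1]$, so $\lambda_m\le1$. For $m\le2$, all nonzero frequencies have modulus at least $1$. The frequency $0$ occurs only for $m=2$, and it does not contribute to $w^{(\nu)}$ when $\nu\ge1$. Parseval's identity gives the remaining claims.
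\end{proof}

We will use the differential operator
\[
\calD_\lambda f:=(-1)^nf^{(2n)}-\lambda(-1)^\nu f^{(2\nu)}
\]
and its Lagrange identity
\begin{equation}\label{eq:Lagrange}
\int_a^b\bigl(g\,\calD_\lambda f-f\,\calD_\lambda g\bigr)=[f,g]_b-[f,g]_a,
\end{equation}
where
\[
[f,g]_x:=\sum_{l+l'=2n-1}(-1)^{n+l'}f^{(l)}(x)g^{(l')}(x)
-\lambda\sum_{l+l'=2\nu-1}(-1)^{\nu+l'}f^{(l)}(x)g^{(l')}(x).
\]
If $f$ and $g$ vanish to order $m$ at $x$, then only derivatives of orders $m,\dots,2n-m-1$ enter $[f,g]_x$.

\section{Comparison of consecutive orders of smoothness}\label{sec:mono}
In this section we deform $W^m$ into $W^{m+1}$. The parity conditions at the knot are rotated through Robin conditions while the interval grows by $\pi/2$.

\subsection{A family of eigenvalue problems}
For $\beta\ge0$ set
\[
L:=\frac{m\pi}{2}+\arctan\beta,\qquad \rho_l(w):=w^{(l+1)}(0)-\beta w^{(l)}(0).
\]
Let $W_\beta$ be the space of real $w\in H^n(0,L)$ with
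\[
w^{(l)}(0)=0\ \ (l<m),\qquad
\rho_l(w)=0\ \ (m\le l\le n-2,\ l\equiv m),\qquad
w^{(l)}(L)=0\ \ (l<n,\ l\text{ odd}).
\]
For $0\le j\le n$ define
\[
\calN_j(w):=\|w^{(j)}\|^2+
\begin{cases}\beta\,w^{(j-1)}(0)^2,& j>m\text{ and } j-1\equiv m,\\ 0,&\text{otherwise},\end{cases}
\]
and let $\lambda(\beta)$ be the infimum of $\calN_n(w)$ over all $w\in W_\beta$ with $\calN_\nu(w)=1$. Note that $W_0=W^m$ and $\lambda(0)=\lambda_m$.

\begin{lemma}\label{lem:exist}
The infimum $\lambda(\beta)$ is positive and attained, and it is continuous on $[0,\infty)$. If $m<n$, then $\lambda_{m+1}\le\liminf_{\beta\to\infty}\lambda(\beta)$.
\end{lemma}
\begin{proof}
Let $w\in W_\beta$. We first show by induction on $l$ that $w^{(l)}$ has a zero in $[0,L]$ for each $l<n$. This is clear if $l<m$ or $l$ is odd. Let $l\ge m$ be even and suppose, without loss of generality, that $w^{(l)}<0$ on $[0,L]$. Then $w^{(l-1)}>0$ on $[0,L)$. If $l=m$, this contradicts $w^{(m-1)}(0)=0$. If $m$ is odd, it contradicts $\rho_{l-1}(w)=0$. If $m$ is even and $l>m$, then $\rho_{l-2}(w)=0$ gives $w^{(l-2)}(0)>0$. Hence $w^{(l-2)}>0$ on $[0,L]$, against the induction hypothesis.

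It follows that $\|w\|_{H^n}\le C\|w^{(n)}\|$ with $C$ independent of $\beta$. Weak compactness, after rescaling to a common interval, now gives positivity, attainment and lower semicontinuity. For upper semicontinuity, rescale a minimizer to the interval of a nearby parameter, and restore the boundary conditions by adding a Hermite interpolation polynomial. This polynomial tends to zero with the change of parameter.

Finally, let $\beta\to\infty$ along a sequence on which $\lambda(\beta)$ is bounded, and let $w$ be a weak limit of minimizers. For $l\equiv m$ and $m\le l\le n-2$, the conditions $\rho_l=0$ give $w^{(l)}(0)=0$. If $n-1\equiv m$, the boundary term in $\calN_n$ gives $w^{(n-1)}(0)=0$. Thus $w\in W^{m+1}$. The boundary term in $\calN_\nu$, if present, is $\beta^{-1}$ times the square of the $\nu$-th derivative at $0$, and so tends to zero. Hence $\|w^{(\nu)}\|=1$, and the last claim follows.
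\end{proof}

\begin{lemma}\label{lem:EL}
A minimizer $w$ for $\lambda=\lambda(\beta)$ is the restriction of an entire function that is even about $L$. It satisfies $\calD_\lambda w=0$ and
\begin{equation}\label{eq:natural}
\rho_l(w)=0,\qquad l\equiv m,\quad 0\le l\le 2n-m-2 .
\end{equation}
Moreover, any smooth $w\in W_\beta$ that is even about $L$ and satisfies \eqref{eq:natural} has
\begin{equation}\label{eq:Nj}
\calN_j(w)=(-1)^j\int_0^Lw^{(2j)}w,\qquad 0\le j\le n .
\end{equation}
\end{lemma}
\begin{proof}
For smooth $w$ and $v\in W_\beta$, integration by parts shows that the bilinear form of $\calN_j$ is
\begin{align*}
\calN_j(w,v)=(-1)^j\int_0^Lw^{(2j)}v
&+(-1)^{j-m}\sum_{\substack{m\le l<j\\ l\equiv m}}\rho_{2j-2-l}(w)\,v^{(l)}(0)\\
&+(-1)^{j-1}\sum_{\substack{l<j\\ l\text{ even}}}w^{(2j-1-l)}(L)\,v^{(l)}(L).
\end{align*}
This proves \eqref{eq:Nj}. A minimizer satisfies $\calN_n(w,v)=\lambda\calN_\nu(w,v)$ for all $v\in W_\beta$. Test functions with compact support give $\calD_\lambda w=0$, so $w$ is entire. The boundary values of $v$ in the two sums are arbitrary. Hence, for $l\equiv m$ and $n-1\le l\le2n-m-2$, either $\rho_l(w)=0$ or $\rho_l(w)=\pm\lambda\rho_{l-2r}(w)$. Induction on $l$ gives \eqref{eq:natural}. In the same way, all odd derivatives of order less than $2n$ vanish at $L$, so $w$ is even about $L$.
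\end{proof}

\subsection{Derivatives at the knot}
From now on let $m<n$, so that $s\ge1$. For a minimizer $w$ we put
\[
b_i:=(-1)^iw^{(m+2i)}(0)\quad(0\le i\le s),\qquad b_i:=0\quad(i<0).
\]

\begin{lemma}\label{lem:jets}
Let $\beta>0$. After replacing $w$ by $-w$ if necessary, we have
\[
0<b_0\le b_1\le\cdots\le b_s .
\]
Moreover, $\lambda(\beta)<1$ if $m\ge2$ or $r=p+1$.
\end{lemma}
\begin{proof}
Let $M:=\lceil m/2\rceil$. We expand $w$ in the eigenfunctions of a second-order operator $A\ge0$, self-adjoint on a Hilbert space $\calH$ with inner product $\langle\cdot,\cdot\rangle$.

If $m$ is even, let $\calH=L^2(0,L)$, and let $A$ be given by the form $\|f'\|^2+\beta f(0)^2$ on $H^1(0,L)$. If $m$ is odd, let $\calH=L^2([0,L],dx+\beta^{-1}\delta_0)$, and let $A$ be given by the form $\|f'\|^2$ on $H^1(0,L)$. In the second case, for smooth $f$ with $f'(L)=0$, we have $Af=-f''$ on $(0,L]$ and $(Af)(0)=-\beta f'(0)$. The eigenfunctions and eigenvalues of $A$ are
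\[
\phi_j(x)=\frac{\cos\xi_j(L-x)}{\cos\xi_jL},\qquad t_j=\xi_j^2,\qquad 0\le\xi_0<\xi_1<\cdots,
\]
where
\[
\xi_jL=j\pi+\arctan(\beta/\xi_j)\quad(m\text{ even}),\qquad
\xi_jL=j\pi-\arctan(\xi_j/\beta)\quad(m\text{ odd}).
\]
In both cases the choice of $L$ gives $t_M=1$.

Take $c_0,\dots,c_M$, not all zero, with $\sum_jc_jt_j^i=0$ for $0\le i<M$. Then all $c_j$ are nonzero, and $\sum_{j\le M}c_j\phi_j$ belongs to $W_\beta$. By \eqref{eq:Nj}, its Rayleigh quotient is
\[
\frac{\sum_{j\le M} t_j^nc_j^2\langle\phi_j,\phi_j\rangle}{\sum_{j\le M} t_j^\nu c_j^2\langle\phi_j,\phi_j\rangle}.
\]
This is less than $1$ if $t_{M-1}>0$ or $\nu=0$, which proves the last claim.

Now write the minimizer as $w=\sum_{j\ge0}c_j\phi_j$, and put $f_i:=(-1)^iw^{(2i)}$. Integration by parts gives
\[
\langle f_{i+1},\phi_j\rangle=t_j\langle f_i,\phi_j\rangle+e_i,
\]
where $e_i=(-1)^i\rho_{2i}(w)$ for even $m$ and $e_i=(-1)^{i+1}\beta^{-1}\rho_{2i+1}(w)$ for odd $m$. By \eqref{eq:natural}, $e_i=0$ for $i<n-M$. This has two consequences.

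First, since $f_n=\lambda f_\nu$, there is a polynomial $P$ of degree less than $M$ with
\begin{equation}\label{eq:P}
(t_j^n-\lambda t_j^\nu)\,c_j\langle\phi_j,\phi_j\rangle=P(t_j),\qquad j\ge0 .
\end{equation}
Second, $f_i=A^iw$ for $i\le n-M$. The expansions of these functions converge unconditionally in $H^1$, so they can be evaluated at $0$. For odd $m$ the same holds for $Af_{n-M}$, because evaluation at $0$ is then continuous on $\calH$. We obtain
\begin{equation}\label{eq:moments}
\sum_jc_jt_j^i=0\quad(0\le i<M),\qquad
\sum_jc_jt_j^{M+i}=\kappa\,b_i\quad(0\le i\le s),
\end{equation}
where $\kappa=(-1)^M$ for even $m$ and $\kappa=(-1)^M\beta$ for odd $m$.

We claim that $(c_j)$ has exactly $M$ sign changes. By the first relations in \eqref{eq:moments}, it has at least $M$. By \eqref{eq:P}, $c_j(t_j-\lambda^{1/r})P(t_j)\ge0$ for all $j$. A nonzero polynomial of degree at most $M$ cannot alternate in sign, even weakly, at $M+2$ points. So there are at most $M$ sign changes if $P\ne0$. If $P=0$, then at most two $c_j$ are nonzero, and the same bound holds.

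Let $\tau_i$ be the point $t_j$ of the first nonzero $c_j$ after the $i$-th sign change, and let $\Pi(t):=\prod_{i=1}^M(t-\tau_i)$. Then $\tau_M\ge t_M=1$. The numbers $c_j\Pi(t_j)$ have one weak sign and are not all zero. Subtract from $t^{M+i}$ its interpolant at $\tau_1,\dots,\tau_M$. By \eqref{eq:moments},
\[
\kappa\,b_i=\sum_jc_j\Pi(t_j)\,\mathsf h_i(\tau_1,\dots,\tau_M,t_j),
\]
where $\mathsf h_i$ is the complete homogeneous symmetric polynomial of degree $i$. Since $\mathsf h_0=1$ and $\mathsf h_{i+1}\ge\tau_M\mathsf h_i\ge\mathsf h_i$ at these arguments, the result follows.
\end{proof}

\subsection{Monotonicity of the constants}

\begin{theorem}\label{thm:monotone}
Let $p\ge1$ and $1\le r\le p+1$. Then $\gamma_{p,p-1,r}=1$, and
\[
\gamma_{p,k-1,r}>\gamma_{p,k,r},\qquad 0\le k\le p-1,
\]
with the single exception that $\gamma_{p,p-2,r}=\gamma_{p,p-1,r}$ when $r\le p$.
\end{theorem}
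\begin{proof}
By Lemma~\ref{lem:easy} it remains to show that $\lambda_{m+1}<\lambda_m$ when $m<n$ and either $m\ge2$ or $r=p+1$. By Lemma~\ref{lem:exist} it suffices to show that $\lambda(\beta)$ is strictly decreasing on $(0,\infty)$.

Fix $\beta>0$ and let $\tilde\beta\to\beta$ along a sequence with $\tilde\beta\neq\beta$. We mark the quantities belonging to $\tilde\beta$ with a tilde. The minimizers $\tilde w$ are bounded in $H^n$ and solve $\calD_{\tilde\lambda}\tilde w=0$, with $\tilde\lambda\to\lambda$. Along a subsequence they therefore converge, locally uniformly with all derivatives, to a minimizer $w$ for $\beta$.

The functions $w$ and $v(x):=\tilde w(x+\tilde L-L)$ are both even about $L$, so $[w,v]_L=0$. By \eqref{eq:Lagrange} and Taylor's formula,
\begin{equation}\label{eq:diff}
(\tilde\lambda-\lambda)(-1)^\nu\int_0^Lwv^{(2\nu)}
=[w,v]_0=[w,\tilde w]_0+(\tilde L-L)[w,\tilde w']_0+O\bigl((\tilde\beta-\beta)^2\bigr).
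\end{equation}
By \eqref{eq:Nj}, the factor multiplying $\tilde\lambda-\lambda$ tends to $\calN_\nu(w)=1$.

By \eqref{eq:natural}, $w^{(m+2i+1)}(0)=(-1)^i\beta b_i$ for $0\le i<s$, and similarly for $\tilde w$. Inserting these values in the bracket gives
\[
[w,\tilde w]_0=(\tilde\beta-\beta)\sum_{i+i'=s-1}b_i(\tilde b_{i'}-\lambda\tilde b_{i'-r}),
\qquad
[w,w']_0=-T_s-\beta^2T_{s-1},
\]
where
\[
T_j:=\sum_{i+i'=j}b_i(b_{i'}-\lambda b_{i'-r}).
\]
Divide \eqref{eq:diff} by $\tilde\beta-\beta$ and use $dL/d\beta=1/(1+\beta^2)$. Along the subsequence,
\begin{equation}\label{eq:derivative}
\frac{\tilde\lambda-\lambda}{\tilde\beta-\beta}\ \longrightarrow\
T_{s-1}-\frac{T_s+\beta^2T_{s-1}}{1+\beta^2}
=-\frac1{1+\beta^2}\sum_{i+i'=s}(b_i-b_{i-1})(b_{i'}-\lambda b_{i'-r}).
\end{equation}
By Lemma~\ref{lem:jets}, every term of the last sum is nonnegative, and the term $b_0(b_s-\lambda b_{s-r})$ is positive. Hence $\lambda(\tilde\beta)<\lambda(\beta)$ for all $\tilde\beta$ slightly larger than $\beta$. A continuous function with this property at every point is strictly decreasing.
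\end{proof}

\section{Quasi-periodic functions with multiple zeros}\label{sec:phase}
The functions in \eqref{eq:extend} are symmetric and have the multiplier $(-1)^m$ from one knot interval to the next. We now show that no other function, with any multiplier of modulus one, has a smaller Rayleigh quotient.

Let $1\le m\le n$. For $\theta\in\RR$, let $V_\theta$ be the space of complex $w\in H^n(0,\pi)$ with
\begin{equation}\label{eq:Bloch}
w^{(l)}(\pi)=(-1)^me^{\ii\pi\theta}w^{(l)}(0)\quad(l<n),\qquad w^{(l)}(0)=0\quad(l<m).
\end{equation}
Such functions have Fourier series with frequencies in $m+\theta+2\ZZ$. By periodicity in $\theta$ and complex conjugation, it is enough to consider $\theta\in[0,1]$.

No $V_\theta$ contains a nonzero polynomial of degree less than $n$. Indeed, its highest nonzero derivative would force the multiplier to be $1$, then the degree to be $0$, and finally $w=0$. By compactness, $\|w^{(n)}\|$ is thus equivalent to the $H^n$-norm on $V_\theta$, uniformly in $\theta$, and
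\[
\mu_*:=\min_{\theta\in[0,1]}\ \min_{0\ne w\in V_\theta}\frac{\|w^{(n)}\|^2}{\|w^{(\nu)}\|^2}
\]
exists and is positive. After rescaling, $W^m$ is the set of real functions in $V_0$ that are even about $\pi/2$. The minimum over those functions is
\[
\mu_0:=m^{2r}\lambda_m,\qquad\text{and so}\qquad \mu_*\le\mu_0\le m^{2r}.
\]
Our goal is to prove that $\mu_*=\mu_0$.

Fix $\mu=\omega^{2r}$ with $\omega>0$ and $\mu<\mu_*$. The form
\[
Q(w):=\|w^{(n)}\|^2-\mu\|w^{(\nu)}\|^2
\]
has the symbol $\sigma(\xi):=\xi^{2n}-\mu\xi^{2\nu}$, and it is coercive on every $V_\theta$. Define $v_\theta\in V_\theta$ by
\begin{equation}\label{eq:rep}
Q(v_\theta,v)=e^{\ii\pi\theta/2}\int_0^\pi\bar v,\qquad v\in V_\theta,
\end{equation}
and set
\[
K(\theta):=Q(v_\theta)=e^{-\ii\pi\theta/2}\int_0^\pi v_\theta=\max_{0\ne w\in V_\theta}\frac{\bigl|\int_0^\pi w\bigr|^2}{Q(w)} .
\]
We will show that $K(\theta)\le K(0)$. This depends on the signs of the derivatives of $v_\theta$ at $0$, which we find through a Galerkin approximation.

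\subsection{A polynomial model}
Let $J$ be a positive multiple of $4$ and $R:=m+J$. Consider the nodes
\[
\xi_j:=\theta-R+2j\quad(0\le j\le R),\qquad \Omega(\xi):=\prod_{j=0}^R(\xi-\xi_j).
\]
For a polynomial $G$ of degree at most $J$ put
\[
w_G:=G(-\ii\partial)\frac{e^{\ii\theta x}\sin^Rx}{R!}=\ii^{-m}\sum_{j=0}^R\frac{G(\xi_j)}{\Omega'(\xi_j)}e^{\ii\xi_jx}.
\]
By a dimension count, these are exactly the elements of $V_\theta$ whose frequencies are among the nodes. We have
\begin{equation}\label{eq:Ml}
w_G^{(l)}(0)=\ii^{\,l-m}\calM_l(G),\qquad \calM_l(G):=\sum_j\frac{\xi_j^lG(\xi_j)}{\Omega'(\xi_j)} .
\end{equation}
The integral of $w_G$ over $(0,\pi)$ is $e^{\ii\pi\theta/2}G(0)$ times the positive number $\frac1{R!}\int_0^\pi\cos(\theta(x-\frac\pi2))\sin^Rx\,dx$. For real $G$ and $H$,
\[
Q(w_G,w_H)=\Lambda(GH),\qquad \Lambda(f):=\sum_j\varpi_j\sigma(\xi_j)f(\xi_j),\qquad \varpi_j:=\frac{\pi}{\Omega'(\xi_j)^2}.
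\]
The weights $\varpi_j$ are proportional to $\binom Rj^2$ and do not depend on $\theta$.

It follows that the Galerkin approximation of $v_\theta$ is a positive multiple of $w_G$, where $G=G_\theta$ is the real polynomial of degree at most $J$ determined by
\begin{equation}\label{eq:kernel}
G(0)=1,\qquad \Lambda(GH)=\eta\,H(0)\quad(\deg H\le J),\qquad \eta:=\Lambda(G^2)>0 .
\end{equation}

We recall two standard facts; see \cite{Chihara,Szego}. Suppose that a linear functional on polynomials of degree at most $2J$ is positive on nonzero squares. Then its orthogonal polynomial of degree $J$ has $J$ simple real zeros, and up to degree $2J-1$ the functional agrees with a quadrature rule at these zeros with positive weights (the Gauss rule). Further, for a nonnegative measure on $J$ points with at least $J-1$ positive masses, the zeros of the orthogonal polynomial of degree $J-1$ weakly interlace those points.

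By \eqref{eq:kernel}, $y^JG(1/y)$ is the monic orthogonal polynomial of degree $J$ for the functional $\Lambda^*(f):=\Lambda(\xi^{2J}f(1/\xi))$. Hence
\[
G(\xi)=\prod_{i=1}^J(1-y_i\xi),\qquad y_1<\dots<y_J ,
\]
and the $y_i$ depend smoothly on $\theta\in[0,1]$ and $\mu\in[0,\mu_*)$.

\subsection{Location of the zeros}

\begin{lemma}\label{lem:motion}
For $0\le\theta<1$, the polynomial $G_\theta$ has degree $J$ and a positive leading coefficient. Its zeros $z_1(\theta)<\dots<z_J(\theta)$ satisfy
\[
|z_i(\theta)|>\omega,\qquad z_i(\theta)\le z_i(0)+\theta .
\]
\end{lemma}
\begin{proof}
Put $g_i:=G/(1-y_i\xi)$. Fix $i$, write $y=y_i$ and $g=g_i$, and let
\[
I:=\sum_j\varpi_j\xi_j^{2\nu}(Gg)(\xi_j),\qquad I_0:=\sum_j\varpi_j\xi_j^{2\nu}G(\xi_j)^2 .
\]
With $x=y\xi$ we have the pointwise inequality
\[
(1-x^{2r})\bigl(Gg-\tfrac12G^2\bigr)=\tfrac12(1-x^{2r})(1-x^2)g^2\ge0 .
\]
Multiply it by $\varpi_j\xi_j^{2\nu}$ at the nodes and sum. Since $\xi^{2\nu}(1-x^{2r})=(1-\mu y^{2r})\xi^{2\nu}-y^{2r}\sigma(\xi)$, and $\Lambda(Gg)=\Lambda(G^2)=\eta$, we get
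\[
(1-\mu y^{2r})\bigl(I-\tfrac12I_0\bigr)\ge\tfrac12y^{2r}\eta .
\]
In particular $\mu y^{2r}\ne1$. By continuity from $\mu=0$ we conclude that $\mu y^{2r}<1$. Therefore $|y|<1/\omega$ and $I\ge\frac12I_0\ge0$.

Next we differentiate with respect to $\theta$, which we indicate by a dot. Let $H:=\xi g$, frozen at the current value of $\theta$. Since $H(0)=0$, we have $\Lambda(G_\theta H)=0$ for all $\theta$. All nodes move with speed one, so
\[
\Lambda(\dot GH)+\Lambda(G'H)+\Lambda(GH')+\sum_j\varpi_j(\sigma'GH)(\xi_j)=0 .
\]
For $i'\ne i$, both $g_{i'}H$ and $\xi g_{i'}H$ equal $G$ times a polynomial of degree at most $J$ that vanishes at $0$. Thus $\Lambda$ annihilates them. Also $g=G+yH$, so that $\Lambda(gH)=y\Lambda(H^2)$. From $\dot G=-\sum_{i'}\dot y_{i'}\xi g_{i'}$ and $G'=-\sum_{i'}y_{i'}g_{i'}$ we find
\[
\Lambda(\dot GH)=-\dot y\,\Lambda(H^2),\qquad \Lambda(G'H)=-y^2\Lambda(H^2).
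\]
Moreover, $\Lambda(GH')=\eta$ and $\xi\sigma'=2n\sigma+2r\mu\xi^{2\nu}$. Altogether,
\begin{equation}\label{eq:speed}
(\dot y+y^2)\Lambda(H^2)=(2n+1)\eta+2r\mu I>0 .
\end{equation}

It remains to show that no $y_i$ vanishes for $\theta<1$. At $\theta=0$ the polynomial $G$ is even, so $y_{J/2}<0<y_{J/2+1}$. By \eqref{eq:speed}, once a $y_i$ is nonnegative, it is positive for all larger $\theta$. It therefore suffices to prove that $y_{J/2}\le0$ at $\theta=1$.

At $\theta=1$, the numbers $\varpi_j(R+1-\xi_j)^2$ are proportional to $\binom{R-1}{j}^2$. They define weights that are symmetric under $\xi\mapsto-\xi$. So the functional $f\mapsto\Lambda^*\bigl(((R+1)y-1)^2f\bigr)$ is even. Its orthogonal polynomial of degree $J-1$ is odd, and the $(J/2)$-th zero of that polynomial is $0$. By the Gauss rule for $\Lambda^*$, the same polynomial is orthogonal for a nonnegative measure on $y_1,\dots,y_J$ with at most one vanishing mass. Interlacing gives $y_{J/2}\le0$.

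Thus, for $\theta<1$, exactly $J/2$ of the $y_i$ are negative and the rest are positive. The leading coefficient is positive because $J/2$ is even. Finally, \eqref{eq:speed} says that $z=1/y$ satisfies $\dot z<1$.
\end{proof}

\begin{lemma}\label{lem:gaps}
For $0\le\theta<1$ there is a node strictly between any two consecutive zeros of $G_\theta$. Moreover, $|z_i(0)|<R$ for all $i$.
\end{lemma}
\begin{proof}
Suppose that no node lies strictly between the zeros $z<z'$. Then $(\xi_j-z)(\xi_j-z')\ge0$ for all $j$.

If $zz'>0$, take $H=(\xi^2-\omega^2)G/((\xi-z)(\xi-z'))$. Since $\sigma(\xi)(\xi^2-\omega^2)\ge0$, we have $\Lambda(GH)\ge0$. But $H(0)<0$, which contradicts \eqref{eq:kernel}.

If $zz'<0$, then all nodes have modulus larger than $\omega$ by Lemma~\ref{lem:motion}. Take $H=\xi^2G/((\xi-z)(\xi-z'))$. Then $\Lambda(GH)>0$, because $G$ cannot vanish at all nodes. But $H(0)=0$, again a contradiction.

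Finally, let $\theta=0$ and suppose that $\pm z$ are zeros with $z\ge R$. Then $H=(\xi^2-\omega^2)G/(\xi^2-z^2)$ gives $\Lambda(GH)\le0<H(0)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:signs}
The following hold.
\begin{enumerate}
\item[(a)] For $\theta=0$ we have $\calM_l(G_0)=0$ if $l\not\equiv m$, and $\calM_{l+2}(G_0)\ge m^2\calM_l(G_0)\ge0$ for all $l\ge0$.
\item[(b)] For $0\le\theta\le1$ we have $\calM_l(G_\theta)\ge0$ if $l\not\equiv m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:gaps}, counting down from $R$, the positive zeros $\zeta_1<\dots<\zeta_{J/2}$ of $G_0$ satisfy $\zeta_i<m+2i$. For large $z$ we have $\sum_l\calM_l(G_0)z^{-l-1}=G_0(z)/\Omega(z)$. This is a positive multiple of
\[
z^{-m-1}\prod_{0<\xi_j\le m}\frac1{1-\xi_j^2z^{-2}}\ \prod_{i=1}^{J/2}\frac{1-\zeta_i^2z^{-2}}{1-(m+2i)^2z^{-2}} .
\]
Each factor in the two products is a power series in $z^{-2}$ with nonnegative coefficients, and one of them is $(1-m^2z^{-2})^{-1}$. This proves (a).

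(b) By continuity we may assume $\theta<1$. Fix $l\not\equiv m$. Call a list of points \emph{separated} if its entries can be assigned to distinct intervals $[\xi_{j-1},\xi_j]$, $1\le j\le R$, that contain them. We first claim that
\begin{equation}\label{eq:claim}
\calM_l(H)\ge0\quad\text{if $H$ is monic of degree $J-1$ with separated zeros.}
\end{equation}
Choose a point $\tau_0,\dots,\tau_m$ in the interior of each of the $m+1$ unused intervals, and let $\Pi:=\prod_i(\xi-\tau_i)$. Then $H\Pi$ has one zero in each interval, so $(H\Pi/\Omega')(\xi_j)\ge0$ for all $j$. Since $\calM_0(H)=\dots=\calM_m(H)=0$, we may subtract from $\xi^l$ its interpolant at the $\tau_i$. This gives
\[
\calM_l(H)=\sum_j\frac{H\Pi}{\Omega'}(\xi_j)\;[\tau_0,\dots,\tau_m,\xi_j]\,\xi^l .
\]
The divided differences are nonnegative, because the derivative of order $m+1$ of $\xi^l$ is nonnegative on $\RR$. This proves \eqref{eq:claim}.

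Write $z_i=z_i(\theta)$, and define
\[
z_i'':=z_i(0)+\theta,\qquad z_i':=\min\{z_i'',z_{i+1}\}\quad(i<J),\qquad z_J':=z_J'' .
\]
Let $F$, $F_1$, $F_2$ be the monic polynomials with zeros $z_i$, $z_i'$, $z_i''$, respectively. By Lemmas~\ref{lem:motion} and~\ref{lem:gaps}, the lists $(z_1'',\dots,z_J'')$ and $(z_2,\dots,z_J)$ are separated, with strictly increasing interval indices $j_i''$ and $j_i$. The points $z_i'$ are then distinct and separated, with the strictly increasing indices $j_i'=\min\{j_i'',j_{i+1}\}$ for $i<J$ and $j_J'=j_J''$. We show that
\[
\calM_l(F)\ge\calM_l(F_1)\ge\calM_l(F_2)\ge0 .
\]

The polynomial $F_2$ and the nodes are translates by $\theta$ of those for $\theta=0$. So $\calM_l(F_2)$ is a positive multiple of $\sum_a\binom la\theta^{l-a}\calM_a(G_0)$, which is nonnegative by (a).

To pass from $F_2$ to $F_1$, replace $z_i''$ by $z_i'$ for $i=1,\dots,J$ in turn. Step $i$ adds $(z_i''-z_i')H$, where $H$ is monic with zeros $z_1',\dots,z_{i-1}',z_{i+1}'',\dots,z_J''$. These zeros are separated because $j_{i-1}'<j_{i+1}''$. So \eqref{eq:claim} applies at each step.

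Finally, $z_1\le z_1'\le z_2\le\dots\le z_J\le z_J'$. By this interlacing, the residues $\alpha_i$ of $F/F_1$ at the $z_i'$ are nonnegative. Since $F=F_1+\sum_i\alpha_iF_1/(\xi-z_i')$, another application of \eqref{eq:claim} gives $\calM_l(F)\ge\calM_l(F_1)$. As $G_\theta$ is a positive multiple of $F$, the proof is complete.
\end{proof}

\subsection{The extremal multiplier}

\begin{lemma}\label{lem:K}
For $0<\mu<\mu_*$ and $0\le\theta\le1$ we have $K(\theta)\le K(0)$.
\end{lemma}
\begin{proof}
We first let $J\to\infty$. Finite Fourier sums are dense in $V_\theta$: truncate the series, and restore the $m$ conditions at $0$ using $m$ fixed exponentials. So the Galerkin approximations converge to $v_\theta$ in $H^n$.

Let $c_\xi$ be the Fourier coefficients of the $J$-th approximation. The Galerkin equations say that, on the nodes,
\[
\pi\sigma(\xi)c_\xi=e^{\ii\pi\theta/2}\int_0^\pi e^{-\ii\xi x}dx+P_J(\xi),\qquad \deg P_J<m .
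\]
Each $c_\xi$ converges as $J\to\infty$, hence so does $P_J$. Thus $|c_\xi|\le C(1+|\xi|)^{m-1-2n}$ uniformly in $J$. By dominated convergence, the derivatives of order $l\le2n-m-1$ converge uniformly to those of $v_\theta$. In particular, the first condition in \eqref{eq:Bloch} holds for $v_\theta$ for all these $l$.

By \eqref{eq:Ml} and Lemma~\ref{lem:signs}, for $0\le i<s$ we can write
\[
v_\theta^{(m+2i+1)}(0)=\ii(-1)^ia_i,\qquad v_0^{(m+2i)}(0)=(-1)^ib_i,\qquad v_0^{(m+2i+1)}(0)=0,
\]
where $a_i\ge0$ and $b_i\ge m^2b_{i-1}\ge0$. Here $b_i:=0$ for $i<0$. Since $\mu<m^{2r}$, it follows that
\[
\Sigma:=\sum_{i+i'=s-1}a_i(b_{i'}-\mu b_{i'-r})\ge0 .
\]

By \eqref{eq:rep}, $v_\theta$ is smooth on $[0,\pi]$ and $\calD_\mu v_\theta=e^{\ii\pi\theta/2}$. For the bracket of $\calD_\mu$ we have
\[
[v_\theta,v_0]_0=-\ii\Sigma,\qquad [v_\theta,v_0]_\pi=e^{\ii\pi\theta}[v_\theta,v_0]_0 .
\]
So \eqref{eq:Lagrange} gives $e^{\ii\pi\theta/2}(K(0)-K(\theta))=-\ii(e^{\ii\pi\theta}-1)\Sigma$. In other words,
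\[
K(0)-K(\theta)=2\sin(\pi\theta/2)\,\Sigma\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:phase}
For all $\theta\in\RR$ and all $w\in V_\theta$ we have $\|w^{(n)}\|^2\ge m^{2r}\lambda_m\|w^{(\nu)}\|^2$.
\end{theorem}
\begin{proof}
Suppose that $\mu_*<\mu_0$, and let $w=\sum_\xi c_\xi e^{\ii\xi x}\in V_\theta$ attain $\mu_*$, with $\theta\in[0,1]$. Write $\mu_*=\omega_*^{2r}$, and let $Q_*$ and $\sigma_*$ be the form and the symbol for $\mu=\mu_*$.

We claim that $\int_0^\pi w\ne0$. Otherwise $c_0=0$ if the frequency $0$ occurs, and $f(x):=\int_0^xw$ belongs to $V_\theta$. Using $\sigma_*(0)\le0$ and $Q_*(w)=0$, we get
\[
0\le Q_*(f)\le\pi\sum_{\xi\ne0}\sigma_*(\xi)|c_\xi|^2\bigl(\xi^{-2}-\omega_*^{-2}\bigr).
\]
Each term on the right is negative unless $c_\xi=0$ or $\xi=\pm\omega_*$. Since $w(0)=0$, it follows that $w$ is a multiple of $\sin\omega_*x$. This forces $m=1$ and $\omega_*\ge1$, which contradicts $\mu_*<\mu_0=1$.

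Now let $\mu$ increase to $\mu_*$. Then
\[
K(\theta)\ge\frac{\bigl|\int_0^\pi w\bigr|^2}{(\mu_*-\mu)\|w^{(\nu)}\|^2}\to\infty .
\]
On the other hand, $v_0$ is real and even about $\pi/2$, by uniqueness. Hence
\[
(1-\mu_*/\mu_0)\|v_0^{(n)}\|^2\le Q(v_0)=K(0)=\int_0^\pi v_0\le C\|v_0^{(n)}\|,
\]
so $K(0)$ stays bounded. This contradicts Lemma~\ref{lem:K}.
\end{proof}

\section{Spline spaces of arbitrary smoothness}\label{sec:splines}
We now return to the error estimates.

\begin{theorem}\label{thm:sharp}
Let $-1\le k\le p-1$ and $1\le r\le p+1$. There is a constant $C$, depending only on $p$, such that for all $N\ge1$,
\[
\Bigl(1-\frac CN\Bigr)\gamma_{p,k,r}\left(\frac h{\pi(p-k)}\right)^r\le E_N(p,k,r)\le\gamma_{p,k,r}\left(\frac h{\pi(p-k)}\right)^r .
\]
In particular, \eqref{eq:intro1} and \eqref{eq:intro2} hold.
\end{theorem}
\begin{proof}
Rescale to the interval $(0,N\pi)$ with knots $x_j=j\pi$. We must show that the best constant lies between $(1-C/N)\mu_0^{-1/2}$ and $\mu_0^{-1/2}$.

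Let $g:=u-S^k_pu$ and $w(x):=\frac1{p!}\int_0^x(x-y)^pg(y)\,dy$. Since $g$ is orthogonal to polynomials of degree $p$, the function $w$ vanishes to order $n$ at both ends. Since $g$ is orthogonal to $(x_j-y)_+^{p-l}$ for $0\le l<m$, it vanishes to order $m$ at each knot. Extend $w$ by zero. Then
\[
w_\theta(x):=\sum_{j\in\ZZ}(-1)^{mj}e^{-\ii\pi\theta j}\,w(x+j\pi),\qquad x\in(0,\pi),
\]
belongs to $V_\theta$, and $\int_{-1}^1\|w_\theta^{(l)}\|^2d\theta=2\|w^{(l)}\|^2$ for $l\le n$. Theorem~\ref{thm:phase} gives $\|w^{(\nu)}\|\le\mu_0^{-1/2}\|g\|$. Integrating by parts $r$ times, we obtain
\[
\|g\|^2=\int w^{(n)}u=(-1)^r\int w^{(\nu)}u^{(r)}\le\mu_0^{-1/2}\|g\|\,\|u^{(r)}\| .
\]
This is the upper bound.

For the lower bound, extend a minimizer in \eqref{eq:gamma} by \eqref{eq:extend}, and rescale it to a function $v$ with zeros of order $m$ on $\pi\ZZ$. We may assume $N\ge3$. Let $\chi$ be a smooth cutoff with support in $(0,N\pi)$, equal to $1$ on $[\pi,(N-1)\pi]$, and with fixed profiles on the two end intervals. Put $w:=\chi v$. Integration by parts on each knot interval shows that $w^{(n)}$ is orthogonal to the spline space. Choose $u$ with $u^{(r)}=w^{(\nu)}$. Then
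\begin{equation}\label{eq:lower}
\|u-S_p^ku\|\,\|w^{(n)}\|\ge\Bigl|\int u\,w^{(n)}\Bigr|=\|w^{(\nu)}\|\,\|u^{(r)}\| .
\end{equation}
Since $\|w^{(\nu)}\|/\|w^{(n)}\|=\mu_0^{-1/2}(1+O(1/N))$, the result follows.
\end{proof}

Theorems~\ref{thm:monotone} and~\ref{thm:sharp} immediately give the comparison per degree of freedom.

\begin{corollary}\label{cor:compare}
Let $-1\le k_2<k_1\le p-1$ and $1\le r\le p+1$, and exclude the case $k_2=p-2$, $r\le p$. Then $\varrho:=(\gamma_{p,k_1,r}/\gamma_{p,k_2,r})^{1/r}<1$. For every $\varrho'>\varrho$ and all sufficiently large $N_2$,
\[
\dim\calS^{k_1}_{p,N_1}\ge\varrho'\dim\calS^{k_2}_{p,N_2}
\quad\Longrightarrow\quad E_{N_1}(p,k_1,r)<E_{N_2}(p,k_2,r).
\]
\end{corollary}

\begin{corollary}\label{cor:periodic}
For $1$-periodic $u\in H^r_{\rm loc}(\RR)$ and $1$-periodic $C^k$ splines of degree $p$ on $N$ equal intervals, the estimate \eqref{eq:intro1} remains true. If $r\le p$ and the dimension $D_{\rm per}=N(p-k)$ is even, then the best constant is exactly $\gamma_{p,k,r}(\pi D_{\rm per})^{-r}$.
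\end{corollary}
\begin{proof}
The error $g$ has mean zero, so $g=w^{(n)}$ for a periodic $w$. The jumps of the derivatives of orders $k+1,\dots,p$ of a periodic spline are arbitrary, except that those of order $p$ sum to zero. Orthogonality therefore shows that $w$, after adding a constant, vanishes to order $m$ at all knots. We now argue as in Theorem~\ref{thm:sharp}, with a discrete Fourier transform over the $N$ intervals in place of the integral over $\theta$.

If $Nm$ is even, then $v$ has period $N\pi$. If also $\nu\ge1$, then $v^{(\nu)}$ has mean zero. So \eqref{eq:lower} applies with $w=v$ and a periodic $u$.
\end{proof}

For $q\le k+1$, a Ritz projection $R^{q,k}_pu$ is a spline in $\calS^k_{p,N}$ that minimizes the error in the $H^q$ semi-norm. It satisfies $\partial^qR_p^{q,k}=S^{k-q}_{p-q}\partial^q$; see \cite{SMS20}. Differentiation does not change $p-k$, so we obtain the following.

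\begin{corollary}\label{cor:Ritz}
Let $0\le q<r\le p+1$ and $q-1\le k\le p-1$. The best constant in $\|\partial^q(u-R_p^{q,k}u)\|\le C\|\partial^ru\|$ is $E_N(p-q,k-q,r-q)$, which is asymptotic to $\gamma_{p-q,k-q,r-q}(\pi D)^{q-r}$. The factor $\gamma_{p-q,k-q,r-q}$ is strictly decreasing in $k$, except for the tie between $k=p-2$ and $k=p-1$ when $r\le p$.
\end{corollary}

\begin{remark}\label{rem:full}
In \cite{Yang} the error is measured against the full $H^r$-norm. The limit \eqref{eq:intro2} is the same for that norm. Only the lower bound needs an argument. On $(0,1)$, use \eqref{eq:lower} with $w(x)=(\pi N)^{-\nu}\psi^{(r)}(x)v(\pi Nx)$, where $\psi\in C_c^\infty(0,1)$, and let $u$ vanish to order $r$ at $0$. As $N\to\infty$, the function $u$ converges in $H^{r-1}$ to $\psi$ times the mean of $v^{(\nu)}$. Hence
\[
\limsup_{N\to\infty}\frac{\|u\|_{H^{r-1}}}{\|u^{(r)}\|}\le\frac{\|\psi\|_{H^{r-1}}}{\|\psi^{(r)}\|},
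\]
and the right-hand side can be made arbitrarily small. The optimality ratio studied in \cite{Evans,Yang} therefore converges to $\gamma_{p,k,r}$.
\end{remark}

\begin{remark}
The lower bound in \cite[Theorem~B]{Yang} is the one obtained by inserting $\sin^m(x/m)$ in \eqref{eq:gamma}:
\[
\gamma_{p,k,r}^2\ge\frac{\sum_{j=0}^m\binom mj^2(1-2j/m)^{2\nu}}{\sum_{j=0}^m\binom mj^2(1-2j/m)^{2n}} .
\]
This trial function solves $\calD_\lambda w=0$ only if $m=1$, or $m=2$ and $r\le p$. In all other cases the inequality is strict, by Lemma~\ref{lem:EL}. The bound does show that the gaps in \eqref{eq:intro3} can add up to a large factor. For $r=p+1$ and fixed $m$, its right-hand side tends to $\frac12\binom{2m}{m}$ as $p\to\infty$.
\end{remark}

\begin{example}
Let $p=1$. For $r=1$, discontinuous and continuous linear splines both have $\gamma=1$. For $r=2$ and $k=-1$, problem \eqref{eq:gamma} describes the first mode of a clamped beam of length $2\pi$. Thus $\gamma_{1,-1,2}=(2\pi/\kappa)^2\approx1.76$, where $\kappa\approx4.730$ is the first positive root of $\cos\kappa\cosh\kappa=1$, whereas $\gamma_{1,0,2}=1$.
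\end{example}

\section{Tensor-product spline spaces}\label{sec:tensor}
Let $\mathbf S^k_p$ be the $L^2$-projector onto the $d$-fold tensor product of $\calS^k_{p,N}$ on $(0,1)^d$. This space has dimension $\mathbf D=D^d$. Put $|u|_r^2:=\sum_{i=1}^d\|\partial_i^ru\|^2$.

\begin{theorem}\label{thm:tensor}
The best constant in $\|u-\mathbf S_p^ku\|\le C|u|_r$, for $u\in H^r((0,1)^d)$, is $E_N(p,k,r)$. It is asymptotic to $\gamma_{p,k,r}\,\pi^{-r}\mathbf D^{-r/d}$ as $N\to\infty$. In particular, the constants per degree of freedom are ordered as in \eqref{eq:intro3} for every $d$.
\end{theorem}
\begin{proof}
Let $S_i$ denote $S^k_p$ acting in the $i$-th variable. These are commuting orthogonal projectors, so $I-S_1\cdots S_d\le\sum_i(I-S_i)$ as operators. Hence
\[
\|u-\mathbf S^k_pu\|^2\le\sum_i\|u-S_iu\|^2\le E_N(p,k,r)^2|u|_r^2 .
\]
Functions of a single variable show that the constant cannot be lowered. The remaining claims follow from Theorems~\ref{thm:monotone} and~\ref{thm:sharp}.
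\end{proof}

The same proof applies if $|u|_r$ is replaced by the full $H^r$ semi-norm.

\section{Conclusions}\label{sec:conclusion}
We have characterized the sharp $L^2$ approximation constant of uniform splines, for every degree, smoothness and admissible Sobolev order, by an eigenvalue problem on half a knot interval. Formula \eqref{eq:derivative} shows that each additional order of smoothness lowers this constant per degree of freedom, apart from one tie. The ordering suggested by the computations in \cite{Evans} and by the upper bounds in \cite{SMS20} thus holds, up to this tie, for the true constants, down to Sobolev order $r=1$.

The results concern worst-case errors on uniform grids. On a bounded interval the comparison is asymptotic, because $k+1$ degrees of freedom are spent at the boundary. We make no claim about coarse grids, about non-uniform knots, or about the error for an individual function.

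\end{document}
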